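\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}{Corollary}[athm]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GrCob}{\mathrm{GrCob}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ar}{\mathrm{Ar}}
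\newcommand{\map}{\mathrm{Map}}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Ei}{{\mathbf{E}_\infty}}
\newcommand{\Frobext}{\mathcal{F}\mathrm{rob}_{\Ei}^{\mathrm{ext}}}
\newcommand{\yo}{\mathrm{y}}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the universal property of graph cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bianchi and Zhang showed that the symmetric monoidal $\infty$-category $\GrCob$ of graph cobordisms between spaces arises from its full subcategory $\Gr$ of finite sets by freely adjoining factorization homology. We give a short proof that starts from the definition of $\GrCob$ as a localisation. It rests on one lemma about sifted colimits of spaces and on the universal property of Day convolution. It uses neither operadic Kan extensions nor any earlier computation of morphism spaces in $\GrCob$, and it also yields the embedding of $\GrCob$ into $\Psh(\Gr)$.
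\end{abstract}
\maketitle

\section{Introduction}
In order to parametrise operations in string topology, Bianchi \cite{Bia} constructed a symmetric monoidal $\infty$-category $\GrCob$ whose objects are spaces. Roughly, a morphism from $X$ to $Y$ is a way of attaching finitely many vertices and edges to $Y$, together with a map from $X$ to the result. The finite sets span a full subcategory $\iota\colon\Gr\hookrightarrow\GrCob$. By a theorem of Barkan--Steinebrunner (see \cite[Theorem 2.3]{BZ}), symmetric monoidal functors out of $\Gr$ are the same as $\Ei$-Frobenius algebras. We adopt this as terminology and make no other use of it.

Bianchi and Zhang \cite{BZ} found a universal property for the whole of $\GrCob$, and the purpose of this article is to prove it more simply. The statement requires two definitions from their paper.

\begin{definition}
Let $X$ be a space, and let $\Fin_{/X}$ be the $\infty$-category of finite sets with a map to $X$. The \emph{factorization homology} of a functor $F\colon\Fin\to\V$ over $X$ is
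\[\int_XF:=\colim_{B\in\Fin_{/X}}F(B),\]
provided this colimit exists. Functors on $\Gr$ are first restricted along $\Fin\to\Gr$.
\end{definition}

\begin{definition}
A symmetric monoidal functor $\cA\colon\Gr\to\V$ is \emph{extendable} if, for every space $X$, the colimit $\int_X\cA$ exists and is preserved by $-\otimes v$ for all $v\in\V$. The extendable pairs $(\V,\cA)$ form a subcategory $\Frobext\subseteq\CAlg(\mathrm{Cat}_\infty)_{\Gr/}$, whose morphisms are the symmetric monoidal functors under $\Gr$ that preserve all the colimits $\int_X\cA$.
\end{definition}

\begin{athm}[{\cite[Theorem A]{BZ}}]\label{thm:A}
The pair $(\GrCob,\iota)$ is extendable, and it is initial in $\Frobext$.
\end{athm}

We will also see that $\int_X\iota$ is the object $X$ of $\GrCob$. The following two results of \cite{BZ} then come out of the same argument.

\begin{acor}\label{cor:A}
Let $(\V,\cA)$ be extendable, as is automatic if $\V$ is cocomplete and $\otimes$ preserves colimits in each variable. Then $\cA$ has an essentially unique symmetric monoidal extension $F\colon\GrCob\to\V$ for which all the canonical maps $\int_X\cA\to F(X)$ are equivalences. As a plain functor, $F$ is the left Kan extension of $\cA$ along $\iota$.
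\end{acor}

\begin{athm}\label{thm:B}
The restricted Yoneda functor $N=\iota^*\yo\colon\GrCob\to\Psh(\Gr)$ is symmetric monoidal and fully faithful. It is the left Kan extension of the Yoneda embedding $\yo$ of $\Gr$ along $\iota$, and its essential image consists of the presheaves $\int_X\yo$ for all spaces $X$.
\end{athm}

The proof of Theorem \ref{thm:A} in \cite{BZ} imports a calculus of fractions and descriptions of the morphism spaces of $\GrCob$ from \cite[Section 7]{Bia}. From these it deduces that $\Fin_{/X}$ is final in $\Gr\times_{\GrCob}\GrCob_{/X}$. It then builds a lax symmetric monoidal functor by operadic left Kan extension and checks that it is strong. These last steps rely on three results of Barkan--Steinebrunner--Zhang \cite[Lemma 7.1, Theorem 7.6, Lemma 7.7]{BSZ}.

We assume none of these inputs, and argue in two steps.
\begin{enumerate}
\item Attaching a graph $G$ to $Y$ along a finite set $C$ produces a space $W=G\sqcup_CY$. As $C$ ranges over the sifted $\infty$-category $\Fin_{/Y}$, the map $C\to Y$ becomes an equivalence in the colimit, even after any base change. Hence so does its cobase change $G\to W$ (Lemma \ref{lem:key}). This gives everything we need to know about morphisms in $\GrCob$.
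\item Completing $\GrCob$ under colimits, while keeping the colimits $\int_X\iota$, produces $\Psh(\Gr)$ (Proposition \ref{prop:completion}). The universal property of Day convolution then gives existence, uniqueness and strong monoidality of extensions at once.
\end{enumerate}
The comparison with open-closed cobordisms in \cite[Theorem C]{BZ} is an application of Theorem \ref{thm:B}, and we do not revisit it.

\medskip
\noindent\textit{Attributions.} The three results above are due to Bianchi and Zhang. They follow the strategy of \cite{BSZ}, where denseness is the central notion, and credit its main ideas to Steinebrunner. Proposition \ref{prop:sifted} is a variant of \cite[Lemmas 3.5 and 3.7]{BZ}. Lemma \ref{lem:local} and formulas \eqref{eq:hom} and \eqref{eq:poly} correspond to \cite[Proposition 7.4, Corollary 7.8, Remark 7.12]{Bia}, which we quote as reported in \cite{BZ}; we prove them here so that nothing is imported, and claim no priority for them. The passage from Lemma \ref{lem:local} to \eqref{eq:hom} is the principle behind Cisinski's calculus of fractions \cite[Section 7.2]{Cis}. Monoidal completions that keep prescribed colimits are classical, see \cite{Day} and \cite[Section 4.8.1]{HA}.

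\section{Recollections}
We write $\Ss$ for the $\infty$-category of small spaces and $\Ar(\Ss)=\Fun([1],\Ss)$. A \emph{graph} is a space equivalent to a finite cell complex of dimension at most $1$. Cospans are composed by pushout and tensored by disjoint union, and a cospan is invertible precisely when both of its legs are \cite{Hau}.

\begin{definition}[\cite{Bia,BZ}]
The subcategory $\Gr\subset\Cospan(\Ss)$ has finite sets as objects, and as morphisms the cospans $A\to G\leftarrow B$ with $G$ a graph. The subcategory $\Gr_\Ss\subset\Cospan(\Ar(\Ss))$ has as objects the arrows $(A\to X)$ with $A$ a finite set, and as morphisms the diagrams
\begin{equation}\label{eq:morphism}
\begin{tikzcd}[row sep=12pt]
A\ar[r]\ar[d]&G\ar[d]&B\ar[l]\ar[d]\\
X\ar[r]&W&Y\ar[l]
\end{tikzcd}
\end{equation}
in which $G$ is a graph and the right square is a pushout. Such a morphism is \emph{idle} if its bottom row is invertible in $\Cospan(\Ss)$. Idle morphisms are closed under disjoint union, so the localisation $q\colon\Gr_\Ss\to\GrCob$ at them is symmetric monoidal.
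\end{definition}

\begin{notation}
A map $a\to a'$ in $\Ar(\Ss)$ between objects of $\Gr_\Ss$ gives a morphism $a\to a'\xleftarrow{=}a'$ of $\Gr_\Ss$, which we call \emph{forward}. The functor $\Fin\to\Gr$ is defined in the same way. There are symmetric monoidal functors
\[
\sigma\colon\Ss\to\GrCob,\quad X\mapsto q(\emptyset\to X),
\qquad
\iota\colon\Gr\to\GrCob,\quad A\mapsto q(A=A),
\]
where $\sigma$ uses forward morphisms and $\iota$ uses diagrams \eqref{eq:morphism} with two equal rows. Taking bottom rows turns $\iota$ into the inclusion $\Gr\subset\Cospan(\Ss)$, so this is the functor $\iota$ of \cite{BZ}. The object called $X$ in the introduction is $\sigma X$.
\end{notation}

The idle morphisms $(\emptyset\to X)\to(A\to X)$ give equivalences $\sigma X\simeq q(A\to X)$, natural for forward morphisms. Thus $\sigma$ is essentially surjective and $\sigma|_{\Fin}\simeq\iota|_{\Fin}$.

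We use three standard facts. Presheaves and presentability refer to a larger universe, in which $\GrCob$ and $\V$ are small. We write $\map^\otimes$ for the space of symmetric monoidal functors, and $\map^{L,\otimes}$ for the subspace of those that preserve colimits.

\begin{enumerate}[(F1)]
\item\label{F:sifted} Colimits of spaces are stable under base change, and sifted colimits commute with finite products \cite[Sections 5.5.8 and 6.1.3]{HTT}. The same therefore holds in $\Fun(\C,\Ss)$, and in particular in $\Ss_{/Y}\simeq\Fun(Y,\Ss)$. The $\infty$-category $\Fin_{/Y}$ has finite coproducts, so it is sifted and weakly contractible. Moreover $\colim_{C\in\Fin_{/Y}}C\simeq Y$, since the fibre over $y\in Y$ is the colimit of the functor corepresented by $y\colon *\to Y$.

\item\label{F:day} If $\C$ is symmetric monoidal, Day convolution makes $\Psh(\C)$ presentably symmetric monoidal and $\yo$ symmetric monoidal. For every presentably symmetric monoidal $\D$, restriction along $\yo$ is an equivalence $\map^{L,\otimes}(\Psh(\C),\D)\simeq\map^\otimes(\C,\D)$ \cite[Section 4.8.1]{HA}.

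\item\label{F:loc} Let $\Sigma$ be a set of maps in $\Psh(\C)$, closed up to equivalence under tensoring with representables. Then the $\Sigma$-local presheaves form a presentably symmetric monoidal $\infty$-category, and the reflection $\ell$ onto it is symmetric monoidal. Precomposition with $\ell$ identifies colimit-preserving (symmetric monoidal) functors out of the local presheaves with those out of $\Psh(\C)$ that invert $\Sigma$. See \cite[5.5.4.15, 5.5.4.20]{HTT} and \cite[2.2.1.9, 4.1.7.4]{HA}.
\end{enumerate}

\section{Sifted colimits and the universal property of \texorpdfstring{$\GrCob$}{GrCob}}
In this section we prove Theorem \ref{thm:A}. The definition of $\GrCob$ enters only in the first subsection, and the rest is formal.

\subsection{Sifted colimits in \texorpdfstring{$\GrCob$}{GrCob}}
\begin{proposition}\label{prop:sifted}
The following hold.
\begin{enumerate}
\item The functor $\iota$ is fully faithful, and $\GrCob(\iota A,\sigma(-))$ preserves sifted colimits of spaces for every finite set $A$.
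\item The functor $\sigma\colon\Ss\to\GrCob$ preserves sifted colimits.
\end{enumerate}
\end{proposition}

We prepare the proof with two lemmas. Fix a space $Y$, and let $p\colon\cE\to\Fin_{/Y}$ be the left fibration classified by $C\mapsto\Gr(\emptyset,C)$. An object of $\cE$ is a span $G\leftarrow C\to Y$ with $G$ a graph, and transport along $C\to C'$ replaces $G$ by $G\sqcup_CC'$. We regard $C$, $G$ and $W:=G\sqcup_CY$ as functors $\cE\to\Ss$, and $Y$ as a constant functor. By the pasting law for pushouts, $W$ sends every morphism of $\cE$ to an equivalence.

\begin{lemma}\label{lem:key}
For every map $K\to W$ in $\Fun(\cE,\Ss)$, the projection $K\times_WG\to K$ induces an equivalence on colimits over $\cE$.
\end{lemma}
\begin{proof}
Put $K'=K\times_WY$. Pulling back the pushout $W=G\sqcup_CY$ along $K\to W$ exhibits $K\times_WG\to K$ as a cobase change of $K'\times_YC\to K'$. It therefore suffices to treat the latter map. Let $p_!$ denote the colimit along the fibres of $p$, on which $C$ is constant. By \ref{F:sifted},
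\[
\colim_{\cE}\,(K'\times_YC)\simeq\colim_{\Fin_{/Y}}\,(p_!K'\times_YC)\simeq\Big(\colim_{\Fin_{/Y}}p_!K'\Big)\times_Y\Big(\colim_{\Fin_{/Y}}C\Big)\simeq\colim_{\cE}K'.\qedhere
\]
\end{proof}

Now consider the presheaf
\[
P_Y:=\colim_{C\in\Fin_{/Y}}\Gr_\Ss\big(-,(C\to Y)\big)\in\Psh(\Gr_\Ss).
\]
By definition, a morphism from $a$ to $(C\to Y)$ in $\Gr_\Ss$ is an object of $\cE$ over $C$ together with a map $a\to(G\to W)$ in $\Ar(\Ss)$. Forward morphisms act on such data by restriction in $a$ and by cobase change in $C$. In other words, $C\mapsto\Gr_\Ss(a,(C\to Y))$ classifies the left fibration $\cE\times_{\Ar(\Ss)}\Ar(\Ss)_{a/}\to\Fin_{/Y}$. Passing to classifying spaces, we get
\begin{equation}\label{eq:P}
P_Y(A\to X)\simeq\colim_{\cE}\big(G^A\times_{W^A}W^X\big),
\end{equation}
naturally for forward morphisms in $(A\to X)$.

\begin{lemma}\label{lem:local}
The presheaf $P_Y$ inverts idle morphisms.
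\end{lemma}
\begin{proof}
Every idle morphism is forward. Indeed, if \eqref{eq:morphism} is idle, then excision in its right square shows that $B\to G$ is a homology isomorphism. As $G$ is a graph, this map is an equivalence.

By two-out-of-three it now suffices to treat the morphisms $(\emptyset\to X)\to(A\to X)$. These are composites of morphisms $(A\to X)\to(A\sqcup\{x\}\to X)$ that add a single point $x\in X$. Put $K=G^A\times_{W^A}W^X$, and let $K\to W$ be evaluation at $x$. By \eqref{eq:P}, the presheaf $P_Y$ sends this morphism to $\colim_\cE(K\times_WG)\to\colim_\cE K$, which is an equivalence by Lemma \ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sifted}]
Restriction $q^*$ identifies $\Psh(\GrCob)$ with the presheaves on $\Gr_\Ss$ that invert idle morphisms. By Lemma \ref{lem:local}, the unit $P_Y\to q^*q_!P_Y$ is thus an equivalence. The diagram $C\mapsto q(C\to Y)$ is constant at $\sigma Y$ and $\Fin_{/Y}$ is weakly contractible, so $q_!P_Y\simeq\yo(\sigma Y)$. Hence $q$ induces an equivalence
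\begin{equation}\label{eq:hom}
P_Y(a)\simeq\GrCob(qa,\sigma Y),
\end{equation}
natural in $a\in\Gr_\Ss$.

For (1), take $a=(A=A)$. A morphism from $a$ to $(C\to Y)$ is determined by its top row, which is an arbitrary point of $\Gr(A,C)$. So \eqref{eq:hom} says that the map
\[
\colim_{C\in\Fin_{/Y}}\Gr(A,C)\longrightarrow\GrCob(\iota A,\sigma Y),
\]
given by applying $\iota$ and composing with $\iota C\simeq\sigma C\to\sigma Y$, is an equivalence. When $Y$ is a finite set, $\Fin_{/Y}$ has a terminal object, and we find that $\iota$ is fully faithful. For general $Y$, we find that $\GrCob(\iota A,\sigma(-))$ is left Kan extended from $\Fin$. It is therefore a colimit of functors $Y\mapsto Y^C$ with $C$ finite, and these preserve sifted colimits by \ref{F:sifted}.

For (2), take $a=(\emptyset\to X)$. Since $W$ inverts all morphisms, it factors through the final functor $\cE\to|\cE|$ to the classifying space. So \eqref{eq:P} and \eqref{eq:hom} give
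\begin{equation}\label{eq:poly}
\GrCob(\sigma X,\sigma Y)\simeq\colim_{|\cE|}W^X,
\end{equation}
naturally in $X$. The functor $X\mapsto W^X\in\Fun(|\cE|,\Ss)$ sends colimits to limits. The functor $\colim_{|\cE|}$ is the forgetful functor $\Fun(|\cE|,\Ss)\simeq\Ss_{/|\cE|}\to\Ss$, which preserves weakly contractible limits. Thus \eqref{eq:poly} sends sifted colimits in $X$ to limits. This proves (2), as every object of $\GrCob$ is of the form $\sigma Y$.
\end{proof}

\subsection{Completions of extendable \texorpdfstring{$\Ei$}{E-infinity}-Frobenius algebras}
Let $(\V,\cA)$ be extendable, and let $\Sigma$ consist of the maps
\[
s_{X,v}\colon\colim_{B\in\Fin_{/X}}\yo(\cA(B)\otimes v)\longrightarrow\yo\Big(\Big(\int_X\cA\Big)\otimes v\Big),\qquad X\in\Ss,\ v\in\V.
\]
We write $\widehat\V\subseteq\Psh(\V)$ for the $\Sigma$-local presheaves. As $s_{X,v}\otimes\yo(v')\simeq s_{X,v\otimes v'}$, fact \ref{F:loc} applies. Extendability says exactly that representable presheaves are $\Sigma$-local. Hence
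\[h:=\ell\yo\colon\V\to\widehat\V\]
is fully faithful and symmetric monoidal. It preserves $\int_X\cA$, because $\ell$ inverts $s_{X,\mathbf 1}$.

Let $\D$ be presentably symmetric monoidal. The colimit-preserving extension of a symmetric monoidal functor $F\colon\V\to\D$ sends $s_{X,v}$ to the tensor product of $\int_XF\cA\to F(\int_X\cA)$ with $F(v)$. By \ref{F:day} and \ref{F:loc}, restriction along $h$ is therefore an equivalence
\begin{equation}\label{eq:UP}
\map^{L,\otimes}(\widehat\V,\D)\simeq\Big\{F\in\map^\otimes(\V,\D)\ \Big|\ F\text{ preserves }\textstyle\int_X\cA\text{ for all }X\Big\}.
\end{equation}

\begin{proposition}\label{prop:completion}
The pair $(\GrCob,\iota)$ is extendable, with $\int_X\iota\simeq\sigma X$. Moreover, the symmetric monoidal functor $\ell\iota_!\colon\Psh(\Gr)\to\widehat{\GrCob}$ is an equivalence.
\end{proposition}
\begin{proof}
For spaces $X$ and $Z$, fact \ref{F:sifted} gives a sifted colimit of spaces
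\begin{equation}\label{eq:XZ}
\colim_{B\in\Fin_{/X}}(B\sqcup Z)\simeq X\sqcup Z.
\end{equation}
The functor $\sigma$ preserves it by Proposition \ref{prop:sifted}(2), so $\colim_B(\iota B\otimes\sigma Z)\simeq\sigma X\otimes\sigma Z$. This is the first claim.

The right adjoint of $\ell\iota_!$ is the restriction of $\iota^*$ to $\Sigma$-local presheaves. It is conservative, since a local presheaf $P$ satisfies $P(\sigma X)\simeq\lim_BP(\iota B)$. It remains to show that the unit
\[Q\longrightarrow\iota^*\iota_!Q\longrightarrow\iota^*\ell\iota_!Q\]
is an equivalence. The first map is one because $\iota$ is fully faithful. Proposition \ref{prop:sifted}(1), applied to \eqref{eq:XZ}, says that $\iota^*$ inverts each $s_{X,\sigma Z}$. As $\iota^*\colon\Psh(\GrCob)\to\Psh(\Gr)$ preserves colimits, it factors through $\ell$ by \ref{F:loc}. So the second map is an equivalence as well.
\end{proof}

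\subsection{Proof of Theorem \ref{thm:A}}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Extendability is part of Proposition \ref{prop:completion}. Let $(\V,\cA)$ be extendable, and let $M(\V,\cA)$ be the space of symmetric monoidal functors $\GrCob\to\V$ under $\Gr$ that preserve the colimits $\int_X\iota$. We must show that it is contractible.

Define $M(\widehat\V,h\cA)$ in the same way. Any of its points sends $\sigma X$ to $\int_Xh\cA\simeq h(\int_X\cA)$, and so takes values in the image of $h$. Since $h$ is fully faithful and preserves the colimits $\int_X\cA$, it induces an equivalence $M(\V,\cA)\simeq M(\widehat\V,h\cA)$. By \eqref{eq:UP} for $(\GrCob,\iota)$, the latter space is the fibre over $h\cA$ of the composite
\[
\map^{L,\otimes}(\widehat{\GrCob},\widehat\V)\longrightarrow\map^{L,\otimes}(\Psh(\Gr),\widehat\V)\longrightarrow\map^\otimes(\Gr,\widehat\V).
\]
The first map is an equivalence by Proposition \ref{prop:completion}, and the second by \ref{F:day}.
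\end{proof}

\section{Denseness and Kan extensions}
The two remaining statements can be read off from Proposition \ref{prop:completion}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We saw that $\iota^*\colon\Psh(\GrCob)\to\Psh(\Gr)$ is the composite of $\ell$ with the inverse of $\ell\iota_!$. It is therefore symmetric monoidal, and $N\simeq(\ell\iota_!)^{-1}h$. Hence $N$ is symmetric monoidal and fully faithful, satisfies $N\iota\simeq\yo$, and sends $\sigma X\simeq\int_X\iota$ to $\int_X\yo$. For $x\in\GrCob$, the $\infty$-category of elements of $Nx$ is $\Gr\times_{\GrCob}\GrCob_{/x}$. The canonical presentation of $Nx$ as a colimit of representables thus exhibits $N$ as the pointwise left Kan extension of $\yo$ along $\iota$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
Existence and uniqueness of $F$ follow from Theorem \ref{thm:A}, since $\int_X\iota\simeq\sigma X$. The proof of that theorem gives $hF\simeq\overline\cA N$, where $\overline\cA\colon\Psh(\Gr)\to\widehat\V$ is the colimit-preserving extension of $h\cA$. By Theorem \ref{thm:B}, $hF$ is then the pointwise left Kan extension of $h\cA$ along $\iota$. The fully faithful functor $h$ reflects colimits, so $F$ is the pointwise left Kan extension of $\cA$.
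\end{proof}

\begin{thebibliography}{BSZ25}
\bibitem[BSZ25]{BSZ} S.~Barkan, J.~Steinebrunner and A.~Y.~Zhang, \emph{Open 2D TFTs admit initial open-closed extensions}, arXiv:2509.02553, 2025.
\bibitem[Bia25]{Bia} A.~Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978, 2025.
\bibitem[BZ26]{BZ} A.~Bianchi and A.~Y.~Zhang, \emph{Universal property of graph cobordisms}, arXiv:2601.03766, 2026.
\bibitem[Cis19]{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.
\bibitem[Day72]{Day} B.~Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra \textbf{2} (1972), 1--11.
\bibitem[Hau18]{Hau} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. \textbf{289} (2018), 1427--1488.
\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.
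\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\end{thebibliography}
\end{document}
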